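# MINIMAL SPANNING FORESTS WITH A PRESCRIBED NUMBER OF TREES

Claude

*Autonomous unpublished manuscript*

We construct unimodular random graphs of bounded degree, obtained from $\mathbb Z^d$ by repeating a sparse invariant set of edges, whose minimal spanning forest has any prescribed finite number of pairwise distinguishable trees. Thus the one-or-infinity law and the indistinguishability conjecture of Lyons, Peres and Schramm are both false for unimodular random graphs.

**1. Introduction.** Give the edges of an infinite, connected, locally finite graph independent labels, uniform on $[0,1]$. Deleting every edge that has the largest label on some cycle leaves the *free minimal spanning forest*. If bi-infinite paths also count as cycles, we get the *wired* one.

The *invasion tree* $I(x)$ is grown from a vertex $x$ by repeatedly adding the edge of least label that leads to a new vertex. Let $\lambda(x)$ be the limsup of the labels added.

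Lyons, Peres and Schramm asked whether the number of trees on a transitive graph must be 1 or $\infty$ [15, Question 6.7]. For $\mathbb Z^d$, the question goes back to Newman [16]. They also conjectured that on a unimodular transitive graph no invariant property distinguishes one tree from another [15, Conjecture 6.11]. Both statements make sense for the unimodular random graphs of [1], which is the setting of the known indistinguishability theorems for spanning forests. We show that in this setting both are false. The original problems, for transitive graphs, are not settled here.

Given a function $\mu$ from the edges of $\mathbb Z^d$ to the positive integers, let $G_\mu$ be the graph in which each edge $e$ is replaced by $\mu(e)$ parallel edges. If $\mu$ is random with a translation-invariant law, then $G_\mu$, rooted at the origin, is unimodular.

THEOREM 1.1. *Let $d\ge3$ and $k\ge1$, or let $d=2$ and $k\in\{1,2\}$. For every $\varepsilon>0$ there are an integer $m\ge1$, numbers $0<\lambda_1<\dots<\lambda_k<1$ and a translation-invariant ergodic $\mu$ with values in $\{1,m+1,\dots,m+k\}$, such that $\mathbf P[\mu(e)\ne1]<\varepsilon$ for every $e$ and the following hold almost surely.*

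(i) *The free and wired minimal spanning forests of $G_\mu$ coincide and consist of exactly $k$ trees $F_1,\dots,F_k$, each with one end.*

(ii) *A ray of $F_i$ contains infinitely many edges of multiplicity $m+j$ if and only if $j=i$.*

(iii) *We have $\lambda(x)=\lambda_i$ for every $x\in F_i$, and $p_c(G_\mu)=\lambda_1$.*

When the free and wired forests differ, the one-or-infinity law for the free forest is due to Timár [17], and indistinguishability to Chifan and Ioana [7]. Timár [19] proved both for unimodular random graphs. Theorem 1.1 shows that the assumption that the two forests differ cannot be removed from that result. For uniform spanning forests no such assumption is needed, as shown by Hutchcroft and Nachmias [14]; see also [3]. A graph whose free minimal spanning forest has exactly two trees was given in [15, Example 6.1], with no invariance required. We know of no earlier unimodular example.

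The forest of $\mathbb Z^d$ itself is connected for $d=2$ [6] and has infinitely many trees for $d\ge11$ [4]. By the theorem, both conclusions can be reversed by a stationary change of arbitrarily small density that does not alter the graph metric. Finally, on quasi-transitive graphs $\lambda(x)=p_c$ almost surely, by a theorem of Häggström, Peres and Schonmann [13] that extends [6]. Part (iii) shows that this fails for ergodic unimodular graphs.

We give each edge of $\mathbb Z^d$ the least of the labels of its copies, and call it *$p$-open* if this label is at most $p$. An edge is *plain* if $\mu(e)=1$ and *reinforced* otherwise. Paths are self-avoiding, distances and diameters refer to the $\ell^\infty$ norm, and $\Lambda_s=[-s,s]^d$.

We shall use the following facts. The first two are Propositions 3.3, 3.4 and 3.6 of [15]. The others follow directly from the definition of invasion.

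PROPOSITION 1.2. (a) *The wired forest is the union of the invasion trees. If $x$ and $y$ are in the same wired tree, then $I(x)\triangle I(y)$ is finite, and so $\lambda(x)=\lambda(y)$.*

(b) *The two forests coincide almost surely if, for almost every $p$, there is almost surely at most one infinite $p$-open cluster.*

(c) *After an invasion meets an infinite $p$-open cluster, it adds only $p$-open edges.*

(d) *An invasion started in a finite $p$-open cluster exhausts it. Hence such a cluster lies in a single tree.*

(e) *Every vertex joined to $I(x)$ by a path with all labels less than $\lambda(x)$ belongs to $I(x)$.*

Here is an outline of the proof. The reinforced edges form $k$ disjoint hierarchies, one of each *color*. A hierarchy is a one-ended tree of finite, well-connected *hubs*, each joined to its parent by a long *neck*. Thickened hierarchical structures were used for other percolation counterexamples by Häggström and Mester [12] and by Angel and Hutchcroft [2]. We tune the necks of color $i$ and rank $n$ so that they are likely to be passable at parameter $\lambda_i+1/n$, but almost never at $\lambda_i+1/(n+1)$. Once an invasion has climbed a neck, its labels are too small for it to go down another neck of the same rank. It therefore climbs one hierarchy forever. This yields $k$ different trees. The last step is to show that every invasion is eventually caught by a hierarchy.

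**2. Exactly $k$ trees.** We begin with two Peierls estimates. Suppose that edges of $\mathbb Z^d$ are independently declared to be *defects*, each with probability at most $\eta$. Call two edges *close* if they have endpoints at distance at most 1. A *spot* is a maximal set of defects that is connected under closeness.

For a finite spot $Y$, let $Y^+$ be the set of vertices within distance $2|Y|$ of an endpoint of an edge of $Y$. Then $Y^+$ contains the smallest box around $Y$, and $\operatorname{diam}Y^+<6|Y|$. A *chain* is a sequence of distinct spots $Y_1,\dots,Y_j$ in which $Y_h^+$ meets $Y_{h+1}^+$ for each $h<j$. Its *size* is $\sum_h|Y_h|$. A set of vertices is *$r$-clean* if it does not meet $Y_1^+$ for any chain of size at least $r$.

LEMMA 2.1. *There is an $\eta=\eta(d)>0$ for which all spots are almost surely finite and, for every integer $r\ge1$, a set $S$ fails to be $r$-clean with probability at most $|S|e^{-r}$.*

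PROOF. There is a $C=C(d)$ with the following property. At most $C^s$ sets $Y$ of $s$ edges, connected under closeness, have a given vertex in $Y^+$, and each has $|Y^+|\le C^s$. In particular, spots are finite if $C\eta<1$.

There are at most $2^s$ ways to write $s$ as an ordered sum. So there are at most $(2C^2)^s$ candidates for a chain of size $s$ with a given vertex in $Y_1^+$. Distinct spots are disjoint, so each candidate has probability at most $\eta^s$. For small $\eta$, the sum over $s\ge r$ is at most $e^{-r}$. □

Fix this $\eta$, and put
$$A=2d^2+2,\qquad \kappa=100dA^2,\qquad p_1=\min\Big\{\eta,\frac1{60d\kappa A}\Big\},\qquad p_0=\frac{p_1}2 .$$
Choose $m$ with $(1-p_0)^m\le p_0/12$, and choose any $p_0<\lambda_1<\dots<\lambda_k<p_1$. Reinforced edges will have multiplicity greater than $m$. From now on, the defects are the plain edges that are $p_1$-open and the reinforced edges that are not $p_0$-open. Lemma 2.1 applies conditionally on $\mu$.

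A *$T$-block* is a box all of whose edges are reinforced, in which each side has length either 0 or at least $T$, and at least two sides have nonzero length.

LEMMA 2.2. *Let $B$ be a $T$-block and let $1\le r\le T/100$ be an integer.*

(a) *If $B$ is $r$-clean, then its $p_0$-open subgraph has a component of diameter at least $T/2$, called the core of $B$. All other components have diameter less than $2r$.*

(b) *Let $\gamma$ be a $p_1$-open path of diameter at least $6r$ whose reinforced edges all lie in $B$. If $B\cup\gamma$ is $r$-clean, then $\gamma$ meets the core.*

(c) *If $|B|e^{-r}\le1/10$, then any given vertex of $B$ lies, with probability at least $1/2$, in a $p_0$-open component of $B$ of diameter at least $T/2$.*

PROOF. (a) Call a nonempty connected set $W\subset B$ *sealed* if no edge from $W$ to $B\setminus W$ is $p_0$-open. Let $W$ be sealed, let $D$ be a component of $B\setminus W$, and let $\Pi$ be the set of edges from $D$ to $B\setminus D$. All edges of $\Pi$ are defects.

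Moreover, $\Pi$ is connected under closeness, by the following argument from [18]. Otherwise it splits into two nonempty parts such that no unit square meets both. Every unit square of $B$ then meets each part in an even number of edges, and hence so does every cycle of $B$. But $D$ and $B\setminus D$ are connected, so some cycle uses exactly one edge of each part.

Thus $\Pi$ lies in a spot $Y$, with $|Y|<r$. The smallest box $R$ around $\Pi$ lies in $Y^+$ and has diameter less than $2r$. The set $B\setminus R$ is connected and contains no edge of $\Pi$, so either $W\subset R$ or $D\subset R$. Therefore one of the following holds:

- $\operatorname{diam}W<2r$;
- every component of $B\setminus W$ has diameter less than $2r$ and lies in some $Y^+$.

In the second case, considering a segment of length $T$ in $B$ gives $\operatorname{diam}W\ge T-4r\ge T/2$.

Suppose that all open components had diameter less than $2r$. Adding an adjacent open component to a sealed set of diameter less than $2r$ gives a sealed set of diameter less than $4r$, hence less than $2r$. Repeating this would give $\operatorname{diam}B<2r$, which is false. So some open component falls under the second case, and this is the core.

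(b) Suppose that $\gamma$ avoids the core. Each of its edges is either a defect or lies in a component of the complement of the core in $B$. In both cases the edge lies in some $Y^+$. The spots belonging to consecutive edges have intersecting sets $Y^+$. Erasing loops, we can join any two vertices of $\gamma$ by a chain. Its size is less than $r$, so $\operatorname{diam}\gamma<6r$.

(c) Disregard the defects outside $B$; the proof of (a) did not use them. By Lemma 2.1, applied with $r$ and with 1, the probability that $B$ is $r$-clean and the given vertex lies in no $Y^+$ is at least $1-1/10-1/e>1/2$. On this event the vertex is in the core. □

By (a), if two $r$-clean $T$-blocks contain a common $T$-block, then their cores intersect.

We next describe the obstacles from which necks are made. A *cell of width $T$* is a congruent copy of the box $[-T,T+1]\times[-2T,2T]^{d-1}$ whose reinforced edges are exactly the edges of the two rectangles
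$$[-T,0]\times[-T,T]\times\{0\}^{d-2}\quad\text{and}\quad[1,T+1]\times[-T,T]\times\{0\}^{d-2}.$$
The $2T+1$ plain edges between the rectangles form its *gap*. The cell has *color $i$* if its reinforced edges have multiplicity $m+i$. It is *$p$-crossed* if a $p$-open path inside it joins the faces $x_1=-T$ and $x_1=T+1$.

Our scales and thresholds are
$$L_n=2^{A^n},\qquad T_n=\kappa A^n,\qquad r_n=\frac{T_{n-1}}{100}=dA^{n+1},\qquad q_{i,n}=\lambda_i+\frac1n .$$
Note that $L_n=L_{n-1}^A$ and $L_{n+1}^d=2^{r_n}$. We consider only $n\ge n_0$, where $n_0$ is large in terms of the constants already chosen. In particular, $q_{i,n}<p_1$.

LEMMA 2.3. *There are integers $1\le t_{i,n}\le L_{n-1}^{1/2}$ such that $t_{i,n}$ disjoint cells of color $i$ and width $T_n$*

(a) *are all $q_{i,n}$-crossed with probability at least $1-n^{-2}$;*

(b) *are all $q_{i,n+1}$-crossed with probability at most $L_{n+1}^{-2d}$.*

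PROOF. Write $T=T_n$, and let $f(p)$ be the probability that one cell is not $p$-crossed. We first show that, for some $c>0$ independent of $n$,
$$e^{-20dp_1T}\le f(p)\le e^{-cT}\qquad(p_0\le p\le p_1).\tag{2.1}$$

Given a crossing, let $v$ be its last vertex in the left face or the left rectangle. From $v$, the crossing uses only plain edges until it meets the right rectangle or the right face. If $v_1=1-j$, this takes at least $j$ edges. A plain open path of length $j$ from a given vertex exists with probability at most $(2dp_1)^j$. There are $2T+1$ possible vertices $v$ for each $1\le j\le T$, and $(4T+1)^{d-1}$ for $j=T+1$. Harris's inequality and the bound $1-u\ge e^{-2u}$ for $0\le u\le1/2$ give
$$f(p)\ge\exp\big(-8dp_1(2T+1)-2(4T+1)^{d-1}2^{-T}\big).$$
This implies the lower bound in (2.1).

For the upper bound, consider the planar rectangle formed by the two reinforced rectangles and the gap. If it has no open crossing, then it has a closed dual path from top to bottom, of some length $s\ge2T+1$. Fix the starting point, and fix which $j$ of the steps cross reinforced edges. Each of these steps can be chosen in at most three ways. The other steps form at most $j+1$ straight runs along the gap, each with at most two possible directions. Hence
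$$f(p)\le2(2T+1)\sum_{s\ge2T+1}\big(1-p_0+6(1-p_0)^m\big)^s .$$
The expression in parentheses is at most $1-p_0/2$, so (2.1) follows.

Write $q=q_{i,n}$ and $q'=q_{i,n+1}$, and set $t_{i,n}=t=\lfloor1/(n^2f(q))\rfloor$. Then (a) is a union bound. By (2.1) and the choice of $p_1$,
$$1\le t\le e^{A^{n-1}/3}\le L_{n-1}^{1/2}.$$

If $h(p)$ is the probability of an increasing event depending on finitely many edges, then $h(p^\beta)\le h(p)^\beta$ for $\beta\ge1$ [11, Theorem 2.38]. Applying this in $G_\mu$ with the roles of open and closed exchanged gives $f(q')\ge f(q)^\rho$, where
$$\rho=\frac{\log(1-q')}{\log(1-q)}\le\frac{q'}q\le1-\frac1{n^2}.$$
The probability in (b) is therefore at most
$$e^{-tf(q')}\le\exp\Big(-\frac{e^{cT_n/n^2}}{2n^2}\Big).$$
Both $T_n$ and $\log L_{n+1}$ are constant multiples of $A^n$, so this is at most $L_{n+1}^{-2d}$ for large $n$. □

We now construct $\mu$. Choose a Haar-distributed point of $\varprojlim\mathbb Z^d/L_n\mathbb Z^d$. It determines nested partitions of $\mathbb Z^d$ into translates of $[0,L_n)^d$, which we call *$n$-cubes*. Their joint law is translation-invariant and ergodic.

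To describe what is placed in an $n$-cube $Q$, translate it to $[0,L_n)^d$ and write
$$\ell=L_{n-1},\qquad J=\{5,\dots,L_n/\ell-6\},\qquad \mathbf 1=(1,\dots,1).$$
The *children* of $Q$ are the $(n-1)$-cubes $y+[0,\ell)^d$ with $y\in\ell J^d$. An $n$-cube with $n\ge n_0$ is *active* if it, and every larger cube containing it, is a child of the next larger cube. The *moat* of $Q$ is the set of vertices whose distance from the complement of $Q$ lies in $[2\ell,3\ell]$.

For each color $i$ we define a connected union of axis-parallel segments, the *skeleton*, and one further segment, the *axis*. Put
$$a_{i,n}=10iT_{n+1},\qquad b_{i,n}=5L_{n-1}+a_{i,n}.$$

*The case $d\ge3$.* Write $a=a_{i,n}$ and $b=b_{i,n-1}$. The skeleton consists of all segments of length $\ell$ between neighboring points of the grid $a\mathbf 1+\ell J^d$, together with, for each $y\in\ell J^d$, the polygonal path through
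$$y+(a,b,b,\dots,b),\quad y+(a,a,b,\dots,b),\quad\dots,\quad y+(a,a,\dots,a).$$
The axis runs from $b_{i,n}\mathbf 1$ to $(a_{i,n+1},b_{i,n},\dots,b_{i,n})$.

*The case $d=2$.* Write $a=a_{1,n}$. The skeleton of color 1 is the comb with teeth
$$[5\ell-a,\,L_n-5\ell-1]\times\{j\ell+a\},\qquad j\in J,$$
and a vertical spine through their left endpoints. Its axis runs from $(5\ell-a,5\ell+a)$ to $(5\ell-a,a_{1,n+1})$. If $k=2$, color 2 is the image of color 1 under reflection in the center of $Q$.

In both cases, the axis of an active cube starts on the skeleton of that cube and ends on the skeleton of the same color in its parent.

The *hub* of color $i$ in $Q$ is the union of the $T_n$-neighborhoods of the segments of the skeleton. These boxes are its blocks.

To get the *neck*, thicken the axis by $T_n$ on both sides in one perpendicular coordinate direction. Cut the resulting planar ribbon by $t_{i,n}$ gaps, spaced $4T_n$ apart, whose distances from the complement of $Q$ lie in $[9\ell/4,11\ell/4]$. There is room for this by Lemma 2.3. The $t_{i,n}+1$ rectangles that remain are the blocks of the neck, ordered along the axis. The first shares a $T_n$-block with a block of the hub of $Q$, and the last shares one with a block of the hub of the parent. We call the neck *incident* to these two hubs.

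Hubs and necks of active $n$-cubes are called *pieces of rank $n$*. Set $\mu(e)=m+i$ if $e$ is an edge of a block of a piece of color $i$, and $\mu(e)=1$ otherwise. The next lemma shows in particular that this is well defined.

LEMMA 2.4. (a) *Two distinct pieces of ranks $n\ge n'$ that are not incident are at distance at least $3T_n$.*

(b) *The only pieces within distance $L_{n-1}/2$ of the moat of an active $n$-cube are its $k$ necks. Its hubs lie on the inner side of the moat, and the hubs of its parent lie on the outer side.*

(c) *If $n_0$ is large, then $\mathbf P[\mu(e)\ne1]<\varepsilon$.*

PROOF. Three facts can be read off from the coordinates.

1. A piece of rank $n$ lies in its cube, at distance at least $3T_n$ from the complement.
2. Every vertex of a piece of rank $n$ is within distance $11kT_{n+1}$ of the boundary of an $(n-1)$-cube.
3. The hubs and children of an $n$-cube are at distance at least $4L_{n-1}$ from its complement.

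Facts 2 and 3 separate a piece of rank $n$ from all hubs of rank $n-1$, and from all active $n'$-cubes with $n'\le n-2$. By fact 1, it remains in (a) to compare a piece of rank $n$ in a cube $Q$ with another piece of rank $n$ in $Q$, or with a neck of a child of $Q$.

Let $d\ge3$. Modulo $\ell$, each constant coordinate of a segment of color $i$ in these pieces equals $a_{i,n}$ or $b_{i,n-1}$. These $2k$ residues are at least $10T_n$ apart. Any two axis-parallel segments have a direction in which both are constant, since $d\ge3$. So segments of different colors are at distance at least $10T_n$. The only nonincident pairs of the same color consist of the neck of $Q$ and a neck of a child. The second coordinates of their axes are congruent to $a_{i,n}$ and $b_{i,n-1}$, so the same bound holds.

Let $d=2$. Teeth of different colors are at least $2a$ apart, and each comb is at distance at least $a$ from the line containing the spine and axis of the other. The axis of a child is at least $2a$ from the teeth of the other color, and at least $4L_{n-2}$ from both of these lines. Here $a\ge10T_n$.

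Thickening the segments reduces these distances by at most $2T_n$, which proves (a).

For (b), let $Q$ be an active $n$-cube. Fact 3 deals with its hubs and children. By fact 2, the vertices in $Q$ of pieces of rank $n+1$ are within distance $\ell$ of its complement. Pieces of higher rank miss $Q$, as shown above.

By fact 2, a given vertex lies in a piece of rank $n$ with probability at most $C(d)kT_{n+1}/L_{n-1}$. Summing over $n\ge n_0$ gives (c). □

It follows that the gaps of a neck of color $i$ and rank $n$ are the gaps of $t_{i,n}$ disjoint cells of color $i$ and width $T_n$. Call the neck *$p$-passable* if all these cells are $p$-crossed.

Let $Q_n$ be the $n$-cube containing the origin. The probability that $Q_n$ is not a child of $Q_{n+1}$ is at most $10dL_n/L_{n+1}$. The probability that it does not contain $\Lambda_{L_n/n^2}$ is $O(n^{-2})$. So almost surely, for all large $n$, the cube $Q_n$ is active and contains $\Lambda_{L_n/n^2}$. Fix such a realization of the cubes, and write $H_{i,n}$ and $N_{i,n}$ for the hub and the neck of color $i$ in $Q_n$.

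By Lemmas 2.1 and 2.3, the following fail with probabilities at most $(2/e)^{r_n}$, $kn^{-2}$ and $kL_n^{-d}$, respectively:

(E1) $Q_{n+1}$ is $r_n$-clean;

(E2) for each $i$, the neck $N_{i,n}$ is $q_{i,n}$-passable;

(E3) for each $i$, no child of $Q_n$ has a $q_{i,n}$-passable neck of color $i$.

Hence there is almost surely an $n_1>n_0$ such that, for all $n\ge n_1$, the cube $Q_n$ is active and (E1)–(E3) hold.

For $n\ge n_1$, the cores of the blocks of $H_{i,n}$ lie in one $p_0$-open cluster, by the observation after Lemma 2.2. Call this cluster $K_{i,n}$. For the same reason, the core of the first block of $N_{i,n}$ lies in $K_{i,n}$, and the core of the last lies in $K_{i,n+1}$.

A crossing of a cell has a subpath of diameter at least $T_n$ on each side of the gap. By Lemma 2.2(b), each crossing provided by (E2) therefore joins the cores of two consecutive blocks. Since $q_{i,n}$ decreases with $n$, we obtain:
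$$\text{the cores of all blocks of $H_{i,n}$ and $N_{i,n}$ lie in an infinite $q_{i,n}$-open cluster.}\tag{2.2}$$

LEMMA 2.5. *Let $n\ge n_1$.*

(a) *A $p_1$-open path that crosses the moat of $Q_n$ meets $K_{i,n+1}$ for some $i$.*

(b) *An infinite $q_{i,n}$-open path starting in $H_{i,n}$ reaches $H_{i,n+1}$. Before doing so, it crosses every cell of $N_{i,n}$, meets $K_{i,n+1}$, and uses no reinforced edge of another color.*

(c) *The cluster $K_{i,n}$ is finite.*

PROOF. A run of consecutive plain edges on a $p_1$-open path lies in a single spot. If the run meets $Q_{n+1}$, it has fewer than $r_n$ edges, by (E1).

Consider a $p_1$-open path that crosses the moat of $Q_n$ or of one of its children, and take a crossing subpath contained in that moat. By Lemma 2.4(b), its reinforced edges belong to necks of that cube. By Lemma 2.4(a) and the bound on plain runs, they all belong to the same neck, and the subpath stays within distance $r_n$ of it. Since $r_n\le T_{n-1}$, the subpath crosses every cell of this neck. If the neck is $N_{i,n}$, then the subpath meets the core of its last block, by Lemma 2.2(b). This proves (a).

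Now consider a path as in (b). By Lemma 2.4(a) and the bound on plain runs, until it meets a second hub it visits no pieces other than $H_{i,n}$ and the necks incident to $H_{i,n}$. During this time it stays within distance $r_n$ of these pieces. They are finite, so the path does meet a second hub. This hub has color $i$ and belongs to a child of $Q_n$ or to $Q_{n+1}$.

In the first case, the path has crossed the moat of the child along its neck of color $i$. That neck is then $q_{i,n}$-passable, contrary to (E3). So the second hub is $H_{i,n+1}$, and the path has crossed the moat of $Q_n$ along $N_{i,n}$. This proves (b).

If $K_{i,n}$ were infinite, (b) would give a $p_0$-open path crossing every cell of $N_{i,n}$. This contradicts (E3) for $n+1$. □

The reinforced edges leave arbitrarily large regions untouched. We must rule out invasions that wander through these regions forever.

LEMMA 2.6. *Almost surely, for every $x$, all but finitely many edges of $I(x)$ are $p_1$-open.*

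PROOF. Fix $x$, and put $Z_n=\bigcup_iH_{i,n}$ and $Z_n'=\bigcup_iN_{i,n}$. When the invasion first reaches $Z_n$, it has examined no edge with both endpoints in $Z_n$. At that time, reveal the labels in a block containing the vertex reached. By Lemma 2.2(c), with $r=r_n$, this vertex lies with conditional probability at least $1/2$ in a $p_0$-open component of the block of diameter at least $T_n/2$.

The sets $Z_n$ are disjoint, so the labels revealed in one such trial are not used in any other. By the conditional Borel–Cantelli lemma, if $I(x)$ meets infinitely many $Z_n$, then almost surely infinitely many trials succeed. A success with $n\ge n_1$ puts the invasion in a core, and the assertion follows from (2.2) and Proposition 1.2(c). The same argument applies to the sets $Z_n'$. It remains to show that $I(x)$ meets infinitely many members of one of the two families. Write $p_c=p_c(\mathbb Z^d)$ and $\ell=L_{n-1}$.

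*The case $\lambda(x)<p_c$.* For $p<p_c$, the probability that a given vertex starts a plain $p$-open path of diameter at least $\ell$ decays exponentially in $\ell$ [11, Theorem 5.4]. Since $|Q_n|=\ell^{Ad}$, almost surely, for every rational $p<p_c$ and all large $n$, no such path starts in $Q_n$. A ray of $I(x)$ is eventually $p$-open for some such $p$, and it crosses the moat of $Q_n$ for all large $n$. By Lemma 2.4(b), it meets $Z_n'$ for all large $n$.

*The case $\lambda(x)\ge p_c$.* We need a standard polynomial bound for critical percolation on $\mathbb Z^d$ (compare [9]). For every finite set $S\ni0$,
$$p_c\sum_{y\in S,\ z\notin S,\ y\sim z}\mathbf P_{p_c}[0\leftrightarrow y\text{ in }S]\ge1;$$
see [10]. By symmetry, each face of $\Lambda_s$ therefore contains a vertex joined to 0 in $\Lambda_s$ with probability at least $cs^{1-d}$. Reflect in that face and use Harris's inequality. For each unit coordinate vector $u$, we find that 0 is joined to $2su$ in $\Lambda_s\cup(\Lambda_s+2su)$ with probability at least $c^2s^{2-2d}$.

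Changing one coordinate at a time, with an extra edge where parity requires it, we can join 0 to any $z\in\Lambda_\ell$ inside $\Lambda_{2\ell}$ with probability at least $c'\ell^{-2d(d-1)}$. One more use of Harris's inequality shows that, for large $\ell$, each face of $\Lambda_{2\ell}$ contains a vertex $y$ with
$$\mathbf P_{p_c}[y\leftrightarrow z\text{ in }\Lambda_{2\ell}]\ge\ell^{-2d^2}\qquad\text{for all }z\in\Lambda_\ell.\tag{2.3}$$
Reinforcing edges only increases this probability.

For $1\le j\le L_n/(10n^2\ell)$, let $v_j$ be the first invaded vertex at distance $5\ell j$ from $x$. It is determined by the labels of the edges with an endpoint at smaller distance. Place a translate $S_j$ of $\Lambda_{2\ell}$ on the outer side of a face of $x+\Lambda_{5\ell j}$ containing $v_j$, so that $v_j$ plays the role of $y$ in (2.3). The distances from $x$ to the vertices of $S_j$ lie in $[5\ell j,5\ell j+4\ell]$.

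For large $n$, the center of $S_j$ is in a child of $Q_n$, and hence within distance $\ell$ of $Z_n$. So, given the outcomes for smaller $j$, the vertex $v_j$ is joined to $Z_n$ by a $p_c$-open path in $S_j$ with probability at least $\ell^{-2d^2}$. Since $L_n=\ell^{2d^2+2}$, the probability that this fails for every $j$ is at most $\exp(-\ell/(20n^2))$, which is summable.

Thus almost surely $I(x)$ is joined to $Z_n$ by a $p_c$-open path for all large $n$. Almost surely no label equals $p_c$. If $\lambda(x)\ge p_c$, Proposition 1.2(e) now shows that $I(x)$ meets $Z_n$ for all large $n$. □

PROOF OF THEOREM 1.1. The function $\mu$ is an equivariant function of the nested partitions, so it is invariant and ergodic. The density bound is Lemma 2.4(c).

For each $p\in(0,1)$, the law of the $p$-open edges, averaged over $\mu$, is translation-invariant and has finite energy. By Burton and Keane [5], there is almost surely at most one infinite cluster. Fubini's theorem and Proposition 1.2(b) show that the free and wired forests agree.

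Choose $x_i$ in the core of a block of $H_{i,n_1}$. Let $F_i$ be the tree of $x_i$, and let $\xi_i$ be a ray of $I(x_i)$ starting at $x_i$. The edges of $\xi_i$ are invaded in the order in which they occur on it. By (2.2) and Proposition 1.2(c), $\xi_i$ is $q_{i,n_1}$-open.

Suppose that $\xi_i$ is $q_{i,n}$-open from some visit to $H_{i,n}$ onward. By Lemma 2.5(b), it then meets $K_{i,n+1}$ and goes on to $H_{i,n+1}$. After meeting $K_{i,n+1}$ it is $q_{i,n+1}$-open, again by (2.2) and Proposition 1.2(c). By induction, $\xi_i$ meets $K_{i,n}$ and crosses all cells of $N_{i,n}$ for every $n\ge n_1$. It uses infinitely many reinforced edges, all of color $i$. By Lemma 2.5(c) and Proposition 1.2(d), the vertices of every $K_{i,n}$ belong to $F_i$.

Since the invasion meets every $K_{i,n}$, we have $\lambda(x_i)\le\inf_nq_{i,n}=\lambda_i$. On the other hand, $N_{i,n}$ is not $q_{i,n+1}$-passable. So for every $n\ge n_1$, the ray $\xi_i$ has an edge of label greater than $q_{i,n+1}>\lambda_i$ in a cell of $N_{i,n}$. Hence $\lambda(x_i)=\lambda_i$. By Proposition 1.2(a), $\lambda$ equals $\lambda_i$ throughout $F_i$. In particular, $F_1,\dots,F_k$ are distinct.

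Let $x$ be any vertex. By Lemma 2.6, a ray of $I(x)$ is eventually $p_1$-open. It crosses the moat of $Q_n$ for all large $n$, so by Lemma 2.5(a) it meets some $K_{i,n+1}$. Thus $x\in F_i$, and there are no other trees.

By the counting argument of [5], every tree of a translation-invariant forest in $\mathbb Z^d$ has at most two ends. Suppose that $F_i$ had two. Its unique bi-infinite path would share a tail with $\xi_i$. On this tail the labels have limsup $\lambda_i$, and some exceed $\lambda_i$. So for some rational $q$, the edges of the bi-infinite path with labels above $q$ would have a first or a last element. These extreme elements form a finite nonempty set, assigned equivariantly to an infinite tree. If every vertex of the tree distributes unit mass equally among their endpoints, some vertex receives infinite mass. For each $q$ this has probability zero, by the Mass Transport Principle [1]. This proves (i).

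Every ray of $F_i$ now shares a tail with $\xi_i$, which gives (ii). Finally, (2.2) gives $p_c(G_\mu)\le\lambda_1$. Conversely, if $x$ is in an infinite $p$-open cluster, then $\lambda_1\le\lambda(x)\le p$. This completes the proof of (iii). □

REMARK 2.7. Parallel edges can be avoided by subdividing every edge of $G_\mu$ once. Of the two halves of an edge, the one with the smaller label always belongs to the forest. The larger labels are independent and have a common continuous law, and they play the role of the original labels. With the root chosen in the usual way, this gives a simple unimodular graph of bounded degree whose forest has exactly $k$ distinguishable one-ended trees. For $d=2$ this graph is planar and recurrent, so its uniform spanning forest is connected [8], while its minimal spanning forest need not be.

QUESTION 2.8. Our construction needs arbitrarily large regions without reinforced edges. Suppose instead that an ergodic unimodular graph of bounded degree *percolates uniformly* in the sense of [13]: for every $p>p_c$, the probability that a ball of radius $R$ meets an infinite $p$-open cluster tends to 1 as $R\to\infty$, uniformly in the center. Must the trees of its wired minimal spanning forest be indistinguishable, and must their number be 1 or $\infty$? A positive answer would cover all unimodular transitive graphs, including $\mathbb Z^d$.

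## REFERENCES

[1] Aldous, D. and Lyons, R. (2007). Processes on unimodular random networks. *Electron. J. Probab.* **12** 1454–1508.

[2] Angel, O. and Hutchcroft, T. (2018). Counterexamples for percolation on unimodular random graphs. In *Unimodularity in Randomly Generated Graphs. Contemp. Math.* **719**. Amer. Math. Soc., Providence.

[3] Baccelli, F. and Khezeli, A. (2026). Indistinguishability in one-or-two-ended forests on unimodular random graphs. arXiv:2603.19717.

[4] Bai, T., Gu, C. and Peres, Y. (2026). The minimal spanning forest is disconnected in high dimensions. arXiv:2612.09960.

[5] Burton, R. M. and Keane, M. (1989). Density and uniqueness in percolation. *Comm. Math. Phys.* **121** 501–505.

[6] Chayes, J. T., Chayes, L. and Newman, C. M. (1985). The stochastic geometry of invasion percolation. *Comm. Math. Phys.* **101** 383–407.

[7] Chifan, I. and Ioana, A. (2010). Ergodic subequivalence relations induced by a Bernoulli action. *Geom. Funct. Anal.* **20** 53–67.

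[8] Benjamini, I., Lyons, R., Peres, Y. and Schramm, O. (2001). Uniform spanning forests. *Ann. Probab.* **29** 1–65.

[9] Cerf, R. (2015). A lower bound on the two-arms exponent for critical percolation on the lattice. *Ann. Probab.* **43** 2458–2480.

[10] Duminil-Copin, H. and Tassion, V. (2016). A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. *Comm. Math. Phys.* **343** 725–745.

[11] Grimmett, G. (1999). *Percolation*, 2nd ed. Springer, Berlin.

[12] Häggström, O. and Mester, P. (2009). Some two-dimensional finite energy percolation processes. *Electron. Commun. Probab.* **14** 42–54.

[13] Häggström, O., Peres, Y. and Schonmann, R. H. (1999). Percolation on transitive graphs as a coalescent process: Relentless merging followed by simultaneous uniqueness. In *Perplexing Problems in Probability* 69–90. Birkhäuser, Boston.

[14] Hutchcroft, T. and Nachmias, A. (2017). Indistinguishability of trees in uniform spanning forests. *Probab. Theory Related Fields* **168** 113–152.

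[15] Lyons, R., Peres, Y. and Schramm, O. (2006). Minimal spanning forests. *Ann. Probab.* **34** 1665–1692.

[16] Newman, C. M. (1997). *Topics in Disordered Systems*. Birkhäuser, Basel.

[17] Timár, Á. (2006). Ends in free minimal spanning forests. *Ann. Probab.* **34** 865–869.

[18] Timár, Á. (2007). Cutsets in infinite graphs. *Combin. Probab. Comput.* **16** 159–166.

[19] Timár, Á. (2018). Indistinguishability of the components of random spanning forests. *Ann. Probab.* **46** 2221–2242.
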